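\documentclass[aps,pra,10pt,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand\mat[1]{\mathbf{#1}}

\begin{document}

\title{Three fluid hydrodynamics of spin-1 Bose-Einstein condensates beyond the mean field approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the three hydrodynamic sounds of the partially polarized spin-1 Bose gas beyond mean field theory. For weak spin dependent coupling $c_s$ and a spin independent interaction of any strength, we express all three velocities through equilibrium properties of the gas at $c_s=0$. The result includes a universal correction of relative order $T\sqrt{c_s}$ in closed form. We also follow the quadrupolar sound through the fluctuation region in which it becomes critical. For the dilute gas we obtain the velocities to next-to-leading order at any ratio of the couplings. Two expectations of the existing theory fail: the spin stiffness is not the superfluid density, and at low temperature the slowest sound is always the temperature wave. This wave therefore meets the quadrupolar sound however small $c_s$ is.
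\end{abstract}

\maketitle

\section{Introduction}

A spin-1 Bose gas with polar interactions \cite{Ho,OM} and moderate magnetization condenses in two spin components. Together with the thermal excitations they form three fluids, which carry three sounds. Szirmai and Sz\'epfalusy \cite{SzSz} set up the hydrodynamics of this phase, solved it in the Bogoliubov-Hartree approximation, and identified the quadrupolar spin wave as the critical mode. For weak spin coupling they also made two statements reaching beyond that approximation. One is a formula for the quadrupolar velocity, meant to hold to all orders in the spin independent interaction. The other is that the quadrupolar wave always stays below the temperature wave.

Much of the related work concerns binary mixtures. The general form of their hydrodynamics, with a drag between the superfluids, is due to Andreev and Bashkin \cite{AB}. The drag has been computed at Bogoliubov order \cite{Fil,Ota}, and its effect on the zero temperature spin sound is known \cite{Nespolo,Romito}. The hydrodynamic modes of the balanced mixture were obtained in the Popov approximation \cite{Armaitis}, and two sounds were observed in a sodium condensate \cite{Kim}. For spin 1, hydrodynamic equations have been developed from the Gross-Pitaevskii theory \cite{Yukawa,Sonin}. Finite temperature equations also exist for U($N$) invariant superfluids \cite{Zhang}, where the spin waves are quadratic and there is no third sound. In the scalar gas the two sounds and their hybridization are well understood \cite{LeeYang,Verney}. We know of no controlled calculation of the three velocities of the spin-1 gas beyond mean field theory.

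Here we give such a calculation in three limits: weak spin coupling at any spin independent interaction, low temperature at any couplings, and the dilute gas at any ratio of the couplings. The main result is Eq.~\eqref{eq:main}. It is continued into the critical region by Eq.~\eqref{eq:crit} and to low temperature by Eq.~\eqref{eq:cross}. Both of the above statements of Ref.~\cite{SzSz} have to be replaced. Our method is the long wavelength expansion for Goldstone fields \cite{HL,Leutwyler}. The results are asymptotic expansions within hydrodynamics and effective field theory, not mathematical bounds. Logarithms are omitted from the error estimates.

Sections \ref{sec:ham} and \ref{sec:phases} describe the model and its phases. In Sec.~\ref{sec:hydro} we derive the wave equations, evaluate their coefficients and discuss the solutions. Section \ref{sec:sum} is a summary. Two appendices contain the details of the thermodynamics.

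\section{Hamiltonian of the spin-1 Bose gas}
\label{sec:ham}

We use units with $\hslash=k_B=M=1$, where $M$ is the atomic mass. The gas is homogeneous and three dimensional, with
\begin{multline}
\mathcal H=\sum_i\Big(\frac{p_i^2}{2}-\mu-bF_{z,i}\Big)\\
+\sum_{i<j}\big[V_n(x_{ij})+V_s(x_{ij})\,\vec F_i\cdot\vec F_j\big].
\end{multline}
The field $b\ge0$ includes the Lagrange multiplier of the magnetization. Quadratic Zeeman and dipolar energies are neglected. The potentials have short range. In a dilute gas they can be replaced by contact interactions of strengths $c_n>0$ and $c_s>0$, and we write $\epsilon=c_s/c_n$. By \emph{weak spin coupling} we mean that $V_s$ is scaled to zero at fixed $V_n$ of any strength. Orders in $V_s$ are then written as powers of $c_s$.

The Hamiltonian is invariant under $\psi_m\to e^{i(\phi+m\theta)}\psi_m$, $m=0,\pm1$. Because the interaction is rotation invariant, the total spin lowering operator creates an excitation of energy exactly $b$. For $V_s=0$ and $b=0$ the symmetry is enlarged to U(3).

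\section{Phases of the polar gas}
\label{sec:phases}

In the P1 phase only the $m=+1$ component is condensed. Below a critical field $b_c(T)$ the $m=-1$ component condenses too. This is the P2 phase, in which both $\phi$ and $\theta$ are Goldstone variables. The symmetry $\psi_0\to-\psi_0$ remains unbroken. The transverse spin variables are odd under it, so they do not mix with the sounds in the linear theory.

For weak spin coupling we start from the U(3) symmetric gas. In its ground state all atoms can be taken to share one unit spinor $\xi$ \cite{EL}. We assume that, at the temperatures considered, it is a superfluid in which $\xi$ is ordered and the U(2) acting on the orthogonal spinors is unbroken. Let $P$ be the density of atoms in the state $\xi$ minus the density in one of the orthogonal states. The spin density is then $P\vec f$, with $\vec f=\xi^\dagger\vec F\xi$.

Appendix \ref{app:U} shows that to first order $V_s$ adds a constant and a term $U|\vec f|^2/2$ to the free energy density. The coefficient $U=O(c_s)$ is fixed by the pair correlations at $c_s=0$, and the polar case is $U>0$. Minimizing $U|\vec f|^2/2-bPf_z$ gives the P2 phase, with
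\begin{equation}
f\equiv f_z=b/b_0,\qquad b<b_0\equiv U/P.
\end{equation}
We abbreviate $S=\sqrt{1-f^2}$.

\section{Three fluid hydrodynamics in the P2 phase}
\label{sec:hydro}

\subsection{Equations of motion}

Let $\rho$, $\sigma$ and $s$ be the densities of mass, spin and entropy. The velocities are $\vec v_n$, $\vec v_\rho=\nabla\phi$ and $\vec v_\sigma=\nabla\theta$. Their Galilean invariant combinations are $\vec w=\vec v_\rho-\vec v_n$ and $\vec q=\vec v_\sigma$. In the frame of the normal fluid the grand potential per volume is
\begin{equation}
\label{eq:Omega}
-p(\mu,b,T)+\tfrac12\big(\rho_sw^2+2\sigma_s\vec w\cdot\vec q+Cq^2\big).
\end{equation}
Its derivatives with respect to $\vec w$ and $\vec q$ are the currents in that frame. Hence
\begin{subequations}
\begin{align}
\vec g_\rho&=\rho\vec v_n+\rho_s\vec w+\sigma_s\vec q,\\
\vec g_\sigma&=\sigma\vec v_n+\sigma_s\vec w+C\vec q.
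\end{align}
\end{subequations}
Reference \cite{SzSz} sets $C=\rho_s$. No symmetry requires this: $(\rho_s-C)/4$ is the drag density of Ref.~\cite{AB}. We keep $C$ independent.

The linear equations without dissipation are \cite{AB,SzSz}
\begin{subequations}
\label{eq:eom}
\begin{align}
\partial_t\rho&=-\nabla\cdot\vec g_\rho,&\partial_t\vec v_\rho&=-\nabla\mu,\\
\partial_t\sigma&=-\nabla\cdot\vec g_\sigma,&\partial_t\vec v_\sigma&=-\nabla b,\\
\partial_ts&=-s\nabla\cdot\vec v_n,&\partial_t\vec g_\rho&=-\nabla p.
\end{align}
\end{subequations}
They require local equilibrium. The wave number is therefore always sent to zero before any other limit is taken.

\subsection{The wave equations}

Put $\rho_n=\rho-\rho_s$ and $\sigma_n=\sigma-\sigma_s$. With $dp=\rho\,d\mu+\sigma\,db+s\,dT$, the right column of Eqs.~\eqref{eq:eom} gives
\begin{equation}
\rho_n\partial_t\vec v_n=-\rho_n\nabla\mu-\sigma_n\nabla b-s\nabla T.
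\end{equation}
Differentiating the left column in time, we find $\partial_t^2(\rho,\sigma,s)^T=\mat K\,\nabla^2(\mu,b,T)^T$, where
\begin{equation}
\mat K=\begin{pmatrix}
\rho&\sigma&s\\
\sigma&C+\sigma_n^2/\rho_n&s\sigma_n/\rho_n\\
s&s\sigma_n/\rho_n&s^2/\rho_n
\end{pmatrix}.
\end{equation}
Let $\chi$ be the Hessian of $p(\mu,b,T)$, and label rows and columns by $\mu,b,T$. The velocities are the roots of
\begin{equation}
\label{eq:det}
\det(\mat K-c^2\chi)=0.
\end{equation}

We will need two Schur complements of $\mat K$. Eliminating the $T$ row and column leaves the matrix $\hat\rho_s$ below. Eliminating $\mu$ as well leaves the number $\tilde C$:
\begin{equation}
\label{eq:schur}
\hat\rho_s=\begin{pmatrix}\rho_s&\sigma_s\\ \sigma_s&C\end{pmatrix},
\qquad \tilde C=C-\frac{\sigma_s^2}{\rho_s}.
\end{equation}
Note that $\tilde Cq^2/2$ is the minimum over $\vec w$ of the flow energy in Eq.~\eqref{eq:Omega}.

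\subsection{Evaluation of the thermodynamic quantities}

\subsubsection{Weak spin coupling}

At $T>0$ the only static field of the U(3) symmetric gas with long range correlations is $\xi(\vec x)$. Its variations split into the phase direction $i\xi$ and the orthogonal spinors, on which U(2) acts irreducibly. There are therefore exactly two invariants with two gradients. With $\vec v_s=-i\xi^\dagger\nabla\xi$, the effective energy density is
\begin{equation}
\label{eq:E}
\mathcal E=\frac{\rho_s^0}{2}v_s^2+\frac{\Upsilon}{2}\big(|\nabla\xi|^2-v_s^2\big)+\frac U2|\vec f|^2-bPf_z.
\end{equation}
Here $\rho_s^0$ and $\Upsilon$ are the exact superfluid density and spin stiffness at $c_s=0$. We define
\begin{equation}
r=\frac{\rho_s^0}{\Upsilon},\quad M^*=\frac P\Upsilon,\quad
\kappa^2=\frac{4U}{\Upsilon},\quad \tau=\frac{T\kappa}{4\pi\Upsilon}.
\end{equation}

In the P2 phase $b=O(c_s)$, and the relevant wave numbers are of order $\kappa\propto\sqrt{c_s}$. All terms of Eq.~\eqref{eq:E} are then of the same order, and all omitted terms are smaller by a factor $c_s$. If lengths are measured in units of $1/\kappa$, the exponent $\int\mathcal E/T$ acquires a prefactor proportional to $1/\tau$. Each loop thus costs a factor $\tau\propto T\sqrt{c_s}$. One loop gives the complete correction of relative order $\sqrt{c_s}$, whatever the strength of $V_n$.

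For uniform flow, put $f=\sigma/P$ and $\vec W=\vec w+f\vec q$. The free energy at fixed $\mu$ and $\sigma$ is $\mathcal F_0+\mathcal F_1$ (Appendix \ref{app:gauss}), where
\begin{subequations}
\label{eq:F}
\begin{align}
\mathcal F_0={}&\tfrac12\big(Uf^2+\rho_s^0W^2+\Upsilon S^2q^2\big),\\
\mathcal F_1={}&-\tfrac43\tau U\,(S^3+a_0)\nonumber\\
&+\tfrac12\tau\Upsilon\Big\{\tfrac43S(r\vec W-2f\vec q)^2+a_2(r\vec W-f\vec q)^2\nonumber\\
&\qquad\quad+\big[4S^3(1-\tfrac23r)+a_1\big]q^2\Big\},
\end{align}
\end{subequations}
and
\begin{equation}
a_1=\sqrt{1+f},\quad a_0=\Big(1-\frac f2\Big)a_1,\quad a_2=\frac{2(2+f)}{3a_1}.
\end{equation}
The Legendre transformation from $b$ to $\sigma$ does not change the terms quadratic in the velocities. We read off $\rho_s$ at $\vec q=0$ and, to first order in $\tau$, $\tilde C$ at $\vec W=0$. The susceptibility follows from $\chi_{bb}^{-1}=\partial_\sigma^2\mathcal F$ at rest. The results are
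\begin{subequations}
\label{eq:coef}
\begin{align}
\rho_s&=\rho_s^0\big[1+\tau r(\tfrac43S+a_2)\big],\label{eq:rhos}\\
\frac{\tilde C}{\Upsilon}&=S^2+\tau\big[\tfrac{16}{3}f^2S+4S^3(1-\tfrac23r)+a_1+f^2a_2\big],\label{eq:Ct}\\
\frac{P^2}{U\chi_{bb}}&=1+\tau\Big[\frac{4(1-2f^2)}{S}+\frac{2+f}{2a_1^3}\Big].\label{eq:chi}
\end{align}
\end{subequations}
We used $(S^3)''=3(2f^2-1)/S$ and $a_0'=-3f/(4a_1)$.

The singular behavior $\chi_{bb}\propto1/c_s$, which was an assumption in Ref.~\cite{SzSz}, is thus derived. The field enters the pressure as $P^2b^2/(2U)$ at leading order. Consequently $\chi_{\mu b}$ and $\chi_{bT}$ are of order one, and the other entries of $\chi$ differ from their $c_s=0$ values by $O(c_s)$.

\subsubsection{Low temperatures}

At low temperature the normal fluid is a gas of independent quasiparticles. In a slow flow their energies are $E_j(k)+\vec k\cdot(\vec w+\gamma_j\vec q)$, where Galilean invariance fixes the coefficient of $\vec w$. The momentum density in the normal frame is $\rho\vec w+\sigma\vec q$ plus that of the quasiparticles. Expanding their Bose distribution $N(E)$, as in Landau's argument, gives
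\begin{equation}
\label{eq:landau}
\begin{gathered}
\rho_n=\sum_j\rho_{n,j},\qquad\sigma_n=\sum_j\gamma_j\rho_{n,j},\\
\rho_{n,j}=-\frac13\int\frac{d^3k}{(2\pi)^3}\,k^2N'(E_j).
\end{gathered}
\end{equation}
The entropy is that of the ideal quasiparticle gas.

For weak spin coupling the branches with energies of order $b_0$ can be found explicitly. At $T=0$ we have $P=\rho_s^0=\rho$, hence $r=M^*$. The Lagrangian is $i\rho\,\xi^\dagger\partial_t\xi-\mathcal E$, in which the first coefficient is the conserved density \cite{Leutwyler}. Terms with two time derivatives are smaller by a factor $c_s$. With $e_k=k^2/(2M^*)$, the quadrupolar and the transverse branch are (Appendix \ref{app:gauss})
\begin{subequations}
\label{eq:spec}
\begin{align}
E_Q^2&=e_k(e_k+2b_0S^2),&\gamma_Q&=f(1-2/M^*),\\
E_0^2&=e_k(e_k+2b_0)+b^2,&\gamma_0&=f(1-1/M^*).
\end{align}
\end{subequations}
Thus $M^*$ is the magnon mass, and the transverse gap is $b$, as it must be. At $T\sim b_0$ these branches have an entropy of order $c_s^{3/2}$. That of the density phonons is of order $c_s^3$ and can be dropped.

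\subsubsection{The dilute gas}

Now let $\epsilon$ be arbitrary and $\gamma=c_n\rho/T_c\ll1$, where $T_c$ is the condensation temperature of the ideal gas. We fix $t=T/T_c$ between 0 and 1 and write $n_c=\rho(1-t^{3/2})$.

The nonzero Matsubara modes can be integrated out perturbatively \cite{Baym,Arnold}. They supply the ideal gas background and a Hartree-Fock shift of $\mu$ that depends only on $T$. Up to relative corrections $O(\gamma)$, what remains is the classical Gross-Pitaevskii functional at density $n_c$ and spin density $\sigma$. Its loop parameter is
\begin{equation}
\eta=\frac T\pi\sqrt{\frac{c_n}{n_c}}\simeq\frac{0.64\,t\sqrt\gamma}{\sqrt{1-t^{3/2}}}.
\end{equation}
With $f=\sigma/n_c$ and $R=(1+\epsilon+2\sqrt\epsilon\,S)^{1/2}$, Appendix \ref{app:gauss} gives
\begin{subequations}
\label{eq:dil}
\begin{align}
\rho_s&=n_c\big[1+\eta(\tfrac23R+\tfrac12\sqrt\epsilon\,a_2)\big],\\
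C&=n_c\big[1+\eta(\tfrac23R+\tfrac12\sqrt\epsilon\,a_1)\big],\\
\sigma_s&=\sigma\big[1+\tfrac23\eta(1+\epsilon)/R\big].
\end{align}
\end{subequations}
Apart from terms that are constant or linear in $\rho$ at fixed $T$, the Helmholtz free energy density is
\begin{subequations}
\label{eq:Fdil}
\begin{gather}
\mathcal F=\frac{c_n\rho^2+c_s\sigma^2}{2}-\frac{2T}{3\pi}(c_nn_c)^{3/2}G(f),\\
G=R\,(1+\epsilon-\sqrt\epsilon\,S)+\epsilon^{3/2}a_0.
\end{gather}
\end{subequations}
Its Hessian $\mat H$ in $(\rho,\sigma)$ is the inverse of the $(\mu,b)$ block of $\chi$. The entries are
\begin{subequations}
\label{eq:H}
\begin{align}
H_{\rho\rho}&=c_n\big[1-\tfrac23\eta(\tfrac34G-fG'+f^2G'')\big],\\
H_{\rho\sigma}&=-\tfrac23\eta c_n(\tfrac12G'-fG''),\\
H_{\sigma\sigma}&=c_s-\tfrac23\eta c_nG'',
\end{align}
\end{subequations}
with $G'=3\epsilon f/R-3\epsilon^{3/2}f/(4a_1)$.

\subsection{Results and discussion}

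\subsubsection{The three sounds at weak spin coupling}

Fix $T>0$ and $f<1$. Only the $bb$ entry of $\chi$ is large. For the root of Eq.~\eqref{eq:det} with $c^2=O(c_s)$, we eliminate $\mu$ and $T$ with Eq.~\eqref{eq:schur} and obtain
\begin{equation}
\label{eq:slow}
c_Q^2\,[\chi_{bb}+O(1)]=\tilde C.
\end{equation}
This has the form familiar from easy-plane magnets \cite{HH} and from mixtures at $T=0$ \cite{Nespolo}. Inserting Eqs.~\eqref{eq:Ct} and \eqref{eq:chi} gives the velocity of the quadrupolar sound,
\begin{subequations}
\label{eq:main}
\begin{equation}
c_Q^2=\frac{U\Upsilon}{P^2}\Big[1-f^2+\tau\,\Phi(f,r)+O(c_s)\Big],
\end{equation}
\begin{equation}
\Phi=\frac{4S}{3}\big(6-5f^2-2rS^2\big)+\frac{12+3f+5f^2+4f^3}{6\sqrt{1+f}}.
\end{equation}
\end{subequations}

For the two roots of order one, eliminating $b$ changes the remaining entries only by $O(c_s)$. These roots therefore solve Landau's equation
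\begin{equation}
\label{eq:fast}
(\rho-c^2\chi_{\mu\mu})\Big(\frac{s^2}{\rho_n}-c^2\chi_{TT}\Big)=(s-c^2\chi_{\mu T})^2,
\end{equation}
with the equation of state of the $c_s=0$ gas and with $\rho_n=\rho-\rho_s$ from Eq.~\eqref{eq:rhos}. Equations \eqref{eq:main} and \eqref{eq:fast} give all three sounds to all orders in $V_n$, with relative error $O(c_s)$.

The correction $\tau\Phi$ is universal, since it contains no parameter beyond those of Eq.~\eqref{eq:E}. For small polarization of either sign, $\Phi=10-8r/3-|f|/2+O(f^2)$. Thermal magnons therefore give $c_Q$ a cusp at zero magnetization.

The all-order formula proposed in Ref.~\cite{SzSz} reads $c_Q^2=(\rho_s-\sigma_s^2/\rho_s)/\chi_{bb}$ in our notation. Since $\sigma_s=f\rho_s$ at leading order, it is $r$ times the correct limit. At $T=0$ this factor is the mass enhancement of the magnon. In a dilute gas with scattering length $a$ it equals $1+\frac{64}{45}\sqrt{\rho a^3/\pi}$ \cite{Phuc}. That formula thus fails already at the first order beyond mean field.

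\subsubsection{The critical mode}

The expansion in $\tau$ breaks down near the P1 phase, where $S\lesssim\tau$. There we factor out the phase of $\xi_+$ and put $\Psi=\sqrt P\,\xi_-$. At $\xi_0=0$ we have $f_z=1-2|\xi_-|^2$, and Eq.~\eqref{eq:E} becomes
\begin{equation}
\label{eq:psi4}
\frac{|\nabla\Psi|^2}{2M^*}-2(b_0-b)|\Psi|^2+\frac g2|\Psi|^4,\qquad g=\frac{4U}{P^2}.
\end{equation}
Its critical fluctuations have wave numbers of order $M^{*2}Tg=4\pi\tau\kappa$. On this scale the omitted quartic terms with gradients, including those generated by the phase of $\xi_+$, are smaller by $\tau^2$. The field $\xi_0$ keeps the inverse correlation length $\kappa/\sqrt2$. Fluctuations on the scale $\kappa$ shift the critical field from $b_0$ to $b_c$ and change the other coefficients by $O(\tau)$.

Equation \eqref{eq:psi4} is the classical field model of the weakly interacting scalar Bose gas. Its density and superfluid density have the scaling forms
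\begin{equation}
\begin{gathered}
n^*-n^*_{\rm crit}=M^{*3}T^2g\,\lambda(X),\\
n_s^*=M^{*3}T^2g\,f_s(X),\qquad X=\frac{2(b_c-b)}{M^{*3}T^2g^2}.
\end{gathered}
\end{equation}
The universal functions $\lambda$ and $f_s$ were determined by Monte Carlo simulation in Ref.~\cite{PRS}.

Since $\sigma=\mathrm{const}-2n^*$, we have $\chi_{bb}=4\lambda'/g$. Since the phase of $\Psi$ is $-2\theta$, we have $\tilde C=4n_s^*/M^*$. The derivatives of $b_c$ with respect to $\mu$ and $T$ are $O(c_s)$, so the other entries of $\chi$ remain of order one and Eq.~\eqref{eq:slow} still applies. Hence, at fixed $X>0$,
\begin{equation}
\label{eq:crit}
c_Q^2=(M^*Tg)^2\,\frac{f_s(X)}{\lambda'(X)}\,[1+O(\tau)].
\end{equation}
For large $X$ both $f_s$ and $\lambda$ approach $X$, which recovers the leading term of Eq.~\eqref{eq:main}. For $X\to0$ we have $f_s\propto X^\nu$ with $\nu\simeq0.67$, while $\lambda'$ stays finite because the specific heat exponent is negative. Thus $c_Q\propto(b_c-b)^{\nu/2}$. This agrees with the analogy to the $\lambda$ transition drawn in Ref.~\cite{SzSz}, and it supplies the amplitude and the whole crossover.

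\subsubsection{The temperature wave and its hybridization}

Let $T\to0$ at arbitrary fixed couplings inside the P2 phase. Only phonons are excited. For $b>0$ there are two branches, and at $b=0$ the transverse branch is a third. If their velocities are $u_j$, Eq.~\eqref{eq:landau} and the phonon entropy give
\begin{equation}
s=\frac{2\pi^2T^3}{45}\sum_ju_j^{-3},\qquad\rho_n=\frac{2\pi^2T^4}{45}\sum_ju_j^{-5}.
\end{equation}
Also $\sigma_n=O(T^4)$. The $TT$ entries of $\mat K$ and $\chi$ are of order $T^2$, and the other entries of the $T$ row are $O(T^3)$. After this row and column are divided by $T$, Eq.~\eqref{eq:det} factorizes in the limit. Two roots tend to the zero temperature sounds. The third is
\begin{equation}
\label{eq:cT}
c_T^2=\frac{s^2}{\rho_n\,\partial_Ts}\;\longrightarrow\;\frac13\,\frac{\sum_ju_j^{-3}}{\sum_ju_j^{-5}},
\end{equation}
the same average as for second sound in crystals \cite{ST}.

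Let $u_{\min}$ be the smallest phonon velocity and $y_j=u_{\min}/u_j\le1$. Then $0\le y_j^3-y_j^5<1/5$ and $\sum_jy_j^5\ge1$, and at least one $y_j$ equals one. It follows that
\begin{equation}
\tfrac13u_{\min}^2\le c_T^2<\tfrac12u_{\min}^2\qquad(T\to0).
\end{equation}
The temperature wave is therefore the slowest sound for all couplings. For weak spin coupling it tends to $c_Q/\sqrt3$. The opposite ordering in Ref.~\cite{SzSz} results from using the density phonon velocity here, whereas the spin phonons carry nearly all the entropy.

To see how the order is reversed, let $c_s\to0$ at fixed $T/b_0$ and $f<1$. For the two slow roots the first row of $\mat K-c^2\chi$ reduces to $\rho\,\delta\mu+\sigma\,\delta b+s\,\delta T=0$. We eliminate $\delta\mu$ and use $\rho_n,s\ll\rho$. The remaining $bb$, $bT$ and $TT$ entries are
\[
\Upsilon S^2-\frac{c^2\rho}{b_0},\quad
s\Big(\frac{\sigma_n}{\rho_n}-f\Big)-c^2\partial_bs,\quad
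\frac{s^2}{\rho_n}-c^2\partial_Ts.
\]
With Eqs.~\eqref{eq:landau} and \eqref{eq:spec} their determinant gives
\begin{multline}
\label{eq:cross}
(c^2-c_Q^2)(c^2-c_T^2)\\
=\frac{b_0}{\rho\,\partial_Ts}\bigg[c^2\partial_bs+\frac{fs}{M^*}\frac{2\rho_{n,Q}+\rho_{n,0}}{\rho_n}\bigg]^2.
\end{multline}
Here $c_Q^2=b_0S^2/M^*$, and $c_T^2=s^2/(\rho_n\partial_Ts)$ is evaluated with the spectrum \eqref{eq:spec}.

The ratio $c_T^2/c_Q^2$ is a continuous function of $T/b_0$ and $f$ alone. It tends to $1/3$ as $T/b_0\to0$. For $T\gg b_0$ the magnons are free particles, and $c_T^2=5\zeta(5/2)T/[3\zeta(3/2)M^*]$ grows without bound. The two branches therefore meet at a temperature of order $b_0$, however small $c_s$ is. Their splitting in $c^2$ is twice the square root of the right side of Eq.~\eqref{eq:cross}, and it is at most of relative order $c_s^{3/4}$.

At $f=0$ the right side vanishes and the branches cross. Both spectra \eqref{eq:spec} then have the Bogoliubov form with chemical potential $b_0$. The crossing condition is the one solved for the scalar gas in Ref.~\cite{Verney}, which gives $T\simeq0.6\,b_0$.

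\subsubsection{The dilute gas}

Here the $(\mu,b)$ block of $\chi$ is of order $1/\gamma$ and the other entries are of order one. For the two roots with $c^2=O(\gamma)$ we eliminate $T$ using Eq.~\eqref{eq:schur}. For the third root the large block decouples, leaving $s^2/(\rho_n\partial_Ts)$ with the ideal gas entropy. With relative errors $O(\gamma)$,
\begin{equation}
\label{eq:dilspeeds}
\det(\hat\rho_s\mat H-c^2)=0,\qquad
c_1^2=\frac{5\zeta(5/2)}{3\zeta(3/2)}\,T\,\frac{\rho-n_c}{\rho-\rho_s}.
\end{equation}
Together with Eqs.~\eqref{eq:dil} and \eqref{eq:H} this is a closed solution for every $\epsilon$ and $f<1$. Setting $\eta=0$ gives the weak coupling limit of the Bogoliubov-Hartree velocities. At $f=0$ the density and spin waves separate:
\begin{subequations}
\begin{align}
c_D^2&=c_nn_c\Big[1+\eta\Big(\frac16+\frac43\sqrt\epsilon-\epsilon^{3/2}\Big)\Big],\\
c_Q^2&=c_sn_c\Big[1+\eta\Big(\frac23+\frac53\sqrt\epsilon-\frac{2}{1+\sqrt\epsilon}\Big)\Big].
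\end{align}
\end{subequations}

Equations \eqref{eq:dil} also show how the closure $C=\rho_s$ fails at finite temperature:
\begin{equation}
\rho_s-C=\frac{T\sqrt{c_sn_c}}{6\pi}\,\frac{1-f}{\sqrt{1+f}}.
\end{equation}
This drag is positive and comes entirely from fluctuations of the uncondensed $m=0$ component. At this order it has no counterpart in a binary mixture.

The dilute gas provides an independent check of the weak spin coupling theory. For small $\epsilon$,
\[
G=1+\tfrac32\epsilon f^2+\epsilon^{3/2}(S^3+a_0)+O(\epsilon^2),
\]
and $R=1+\sqrt\epsilon\,S+O(\epsilon)$. Equations \eqref{eq:dil} and \eqref{eq:Fdil} then reproduce all of Eqs.~\eqref{eq:coef}, with
\begin{equation}
\begin{gathered}
P=n_c,\qquad\Upsilon=\rho_s^0=n_c(1+\tfrac23\eta),\\
U=c_sn_c^2(1-2\eta),\qquad\tau=\tfrac12\eta\sqrt\epsilon.
\end{gathered}
\end{equation}
For $\gamma=0.2$, $t=0.5$ and the sodium ratio $\epsilon\simeq0.03$, one has $\eta\simeq0.18$. The universal term $\tau\Phi(0,1)=22\tau/3$ is then about $0.11$, so it is not negligible even at this small $\epsilon$.

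\section{Summary}
\label{sec:sum}

We have solved the three fluid equations of the P2 phase beyond mean field theory. For weak spin coupling, the parameters $P$, $\rho_s^0$, $\Upsilon$ and $U$ and the equation of state at $c_s=0$ determine all three sounds through relative order $\sqrt{c_s}$, at any strength of the spin independent interaction. The same parameters fix the critical mode throughout the fluctuation region. For the dilute gas the velocities are explicit to next-to-leading order at any ratio of the couplings. At low temperature the temperature wave is always the slowest sound, and it meets the quadrupolar sound without any need for a large $c_s$.

We have not treated the neighborhood of the multicritical point $b=0$, $T=T_c$, nor the damping. Relaxation times grow as $c_s$ and $T$ decrease. The hydrodynamic regime, and in particular the low temperature crossing, may therefore require very large samples.

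\appendix

\section{The anisotropy energy}
\label{app:U}

To first order in $V_s$ the free energy density changes by $\frac12\int d^3x\,V_s(x)\,\mathrm{tr}[\varrho_2(x)\,\vec F_1\cdot\vec F_2]$. Here $\varrho_2(x)$ is the spin density matrix of a pair at distance $x$ in the $c_s=0$ gas with orientation $\xi$.

For spin 1, $\vec F_1\cdot\vec F_2$ is the spin exchange operator minus three times the projector on the singlet. The exchange operator is U(3) invariant and contributes a constant. The singlet lies in the space of symmetric pair states. Under the unbroken U(2) this space splits into three inequivalent irreducible parts, with $j=2,1,0$ atoms in the state $\xi$. By Schur's lemma $\varrho_2$ acts on them as numbers $n_j(x)$ that do not depend on $\xi$.

Let $p_j$ be the weights of the singlet in these parts. Then $p_2=|2\xi_+\xi_--\xi_0^2|^2/3=(1-|\vec f|^2)/3$. Each atom of a singlet is unpolarized, so $2p_2+p_1=2/3$. This gives $p_1=2|\vec f|^2/3$ and $p_0=(2-|\vec f|^2)/3$. Collecting the terms in $|\vec f|^2$ in $-3\sum_jn_jp_j$, we find
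\begin{equation}
U=\int d^3x\,V_s(x)\,[n_2(x)-2n_1(x)+n_0(x)].
\end{equation}
At $T=0$ only $n_2$ survives, and it is the pair density of the scalar Bose gas.

\section{Gaussian fluctuations}
\label{app:gauss}

Power divergences are dropped, because they are already contained in the coefficients of the effective functionals. The basic integral is
\begin{equation}
\label{eq:int}
\frac T2\int\frac{d^3k}{(2\pi)^3}\ln\big[k^2+\alpha^2+\Delta(\hat k)\big]
=-\frac{T\alpha^3}{12\pi}-\frac{T\alpha}{8\pi}\bar\Delta
\end{equation}
to first order in $\Delta$, where the bar denotes the angular average. To one loop, the correction at fixed densities equals the correction to the grand potential at the saddle point with those densities. Zero field is understood as the limit $f\to0^+$.

\subsection{Weak spin coupling}

We parametrize the spinor by $\xi_0=e^{i\phi}z$, with $z=z_1+iz_2$, and
\[
\xi_\pm=e^{i(\phi\pm\theta)}\sqrt{(1-|z|^2)(1\pm h)/2}.
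\]
With $\vec\jmath=\mathrm{Im}\,z^*\nabla z$ one has $f_z=(1-|z|^2)h$ and
\[
\vec v_s=\nabla\phi+(1-|z|^2)h\nabla\theta+\vec\jmath.
\]
At $z=0$,
\[
|\nabla\xi|^2-v_s^2=\frac{(\nabla h)^2}{4(1-h^2)}+(1-h^2)(\nabla\theta)^2.
\]
The saddle point $z=0$, $h=f$, $\nabla\phi=\vec w$, $\nabla\theta=\vec q$ gives $\mathcal F_0$. Stationarity in $h$ requires
\begin{equation}
\label{eq:saddle}
bP=Uf+\rho_s^0\,\vec W\cdot\vec q-\Upsilon fq^2.
\end{equation}

The terms quadratic in $\delta\phi$, $\delta\theta$ and $\delta h$ are
\begin{multline}
\label{eq:hsector}
\frac{\rho_s^0}{2}\big(\nabla\delta\phi+f\nabla\delta\theta+\vec q\,\delta h\big)^2
+\frac{U-\Upsilon q^2}{2}\delta h^2\\
+\frac\Upsilon2\Big[\frac{(\nabla\delta h)^2}{4S^2}+S^2(\nabla\delta\theta)^2\Big]\\
+\Upsilon\,\delta h\,(r\vec W-2f\vec q)\cdot\nabla\delta\theta.
\end{multline}
Integration over $\delta\phi$ removes the longitudinal part of the first square and leaves $\rho_s^0|\vec q\times\hat k|^2\delta h^2/2$. After integration over $\delta\theta$, the kernel of $\delta h$ is proportional to $k^2+\kappa^2S^2+\Delta$, with
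\[
\Delta=4S^2\big(r|\vec q\times\hat k|^2-q^2\big)-4\big[(r\vec W-2f\vec q)\cdot\hat k\big]^2.
\]
Equation \eqref{eq:int} now gives the terms of $\mathcal F_1$ that contain $S$.

At second order in $z$, the first, the second and the last two terms of Eq.~\eqref{eq:E} contribute, respectively,
\begin{gather*}
\rho_s^0\,\vec W\cdot(\vec\jmath-f\vec q\,|z|^2),\\
\tfrac12\Upsilon\big[|\nabla z|^2-2f\vec q\cdot\vec\jmath+(2f^2-1)q^2|z|^2\big],\\
U\big[(1+S)z_1^2+(1-S)z_2^2\big]+f(bP-Uf)|z|^2.
\end{gather*}
By Eq.~\eqref{eq:saddle} their sum is $\Upsilon/2$ times
\begin{equation}
\label{eq:zsector}
|\nabla z|^2+2\vec V\cdot\vec\jmath+(\kappa_1^2-q^2)z_1^2+(\kappa_2^2-q^2)z_2^2,
\end{equation}
where $\vec V=r\vec W-f\vec q$ and $\kappa_{1,2}^2=\kappa^2(1\pm S)/2$. The determinant of this form is
\[
(k^2+\kappa_1^2-q^2)(k^2+\kappa_2^2-q^2)-4(\vec V\cdot\vec k)^2.
\]
We expand its logarithm to second order in the velocities, using
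\[
\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{(k^2+\kappa_1^2)(k^2+\kappa_2^2)}
=-\frac{\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2}{4\pi(\kappa_1+\kappa_2)}.
\]
Since $\kappa_1\kappa_2=\kappa^2f/2$ and $\kappa_1+\kappa_2=\kappa a_1$, the free energy of this sector is
\begin{equation}
\label{eq:zres}
-\frac{T\kappa^3}{12\pi}a_0+\frac{T\kappa}{8\pi}\big(a_1q^2+a_2V^2\big).
\end{equation}
This completes Eq.~\eqref{eq:F}.

At $T=0$ the term $i\rho\,\xi^\dagger\partial_t\xi$ adds $-\rho\,\delta h\,\partial_t\delta\theta$ and $i\rho z^*\partial_tz$ to the quadratic Lagrangian. At rest, Eqs.~\eqref{eq:hsector} and \eqref{eq:zsector} then give the energies in Eq.~\eqref{eq:spec}. The terms linear in the velocities replace $\partial_t$ by $\partial_t+\vec v\cdot\nabla$, with $\vec v=\vec W-2f\vec q/M^*$ in the first sector and $\vec v=\vec W-f\vec q/M^*$ in the second. This gives $\gamma_Q$ and $\gamma_0$.

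\subsection{The dilute gas}

The classical energy density is
\[
\tfrac12|\nabla\psi|^2-\mu'|\psi|^2-b\,\psi^\dagger F_z\psi
+\tfrac12c_n|\psi|^4+\tfrac12c_s|\psi^\dagger\vec F\psi|^2,
\]
where $\mu'$ is the shifted chemical potential. We put
\[
\psi_\pm=(\sqrt{n_\pm}+\alpha_\pm+i\beta_\pm)e^{i\vec w_\pm\cdot\vec x},\qquad
\psi_0=ze^{i\vec w\cdot\vec x},
\]
with $n_\pm=n_c(1\pm f)/2$ and $\vec w_\pm=\vec w\pm\vec q$. The saddle point has $\mu'=c_nn_c+(w^2+q^2)/2$ and $b=c_s\sigma+\vec w\cdot\vec q$. At this level $\rho_s=C=n_c$ and $\sigma_s=\sigma$.

The $z$ sector is one half of the form \eqref{eq:zsector}, with $\vec V=\vec w$ and $\kappa^2=4c_sn_c$. It therefore contributes Eq.~\eqref{eq:zres}.

In the other sector, integration over $\beta_\pm$ leaves for $\alpha_\pm$ the kernel $k^2+\mat L-4\,\mathrm{diag}[(\vec w_\pm\cdot\hat k)^2]$, where
\[
L_{\pm\pm}=4(c_n+c_s)n_\pm,\qquad L_{+-}=4(c_n-c_s)\sqrt{n_+n_-}.
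\]
By the matrix version of Eq.~\eqref{eq:int}, its free energy is
\begin{equation}
-\frac{T}{12\pi}\mathrm{tr}\,\mat L^{3/2}+\frac{T}{6\pi}\sum_{m=\pm}(\mat L^{1/2})_{mm}\,w_m^2.
\end{equation}
There is no term $\vec w_+\cdot\vec w_-$, so this sector gives no drag. We have $\mathrm{tr}\,\mat L=4c_nn_c(1+\epsilon)$ and $\sqrt{\det\mat L}=4c_nn_c\sqrt\epsilon\,S$. For a positive $2\times2$ matrix it follows that
\begin{gather*}
\mathrm{tr}\,\mat L^{1/2}=2\sqrt{c_nn_c}\,R,\qquad
\mat L^{1/2}=\frac{\mat L+\sqrt{\det\mat L}}{\mathrm{tr}\,\mat L^{1/2}},\\
\mathrm{tr}\,\mat L^{3/2}=\big(\mathrm{tr}\,\mat L-\sqrt{\det\mat L}\big)\,\mathrm{tr}\,\mat L^{1/2}.
\end{gather*}
Adding the two sectors yields Eqs.~\eqref{eq:dil} and \eqref{eq:Fdil}.

\end{document}
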